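\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\CLP}{\mathsf{CLP}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Decomp}{\mathsf{Decomp}}
\newcommand{\lmi}{\mathsf{Linear\ Matroid\ Intersection}}

\title{A Short Proof that Linear Matroid Intersection\\ is in Catalytic Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In linear matroid intersection we are given two matrices and must find a largest set of column indices that is linearly independent in both. Agarwala, Alekseev and Vinciguerra proved that this problem lies in $\CLP$: it can be solved in polynomial time with logarithmic free space and a polynomially long, already occupied tape that must be restored at the end.

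\medskip\noindent
We give a short proof of their theorem. We attach to the input one matrix with one variable per column, and substitute powers of $z$ for the variables. Unless some variable splits the determinant, or one of a few polynomials formed from the cofactors, into two parts of equal degree, the degrees in the inverse matrix obey a triangle inequality, and an optimal solution can be read off the determinant. If there is such a split, one exponent is determined by the others and can be erased. The proof needs no exchange graphs, no induction on the size of the solution, and no search for a matrix of maximum rank.
\end{abstract}

\section{Introduction}

\subsection{Catalytic Computing}

A catalytic machine has a small empty work tape and a large \emph{catalytic tape} holding arbitrary data. It may overwrite this data, provided that the data is back in place when it halts. Logarithmic work space and polynomial catalytic space give the class $\CL$, and a further polynomial time bound gives $\CLP$. Buhrman et al.~\cite{BCKLS} defined the model and proved that $\TC^1\subseteq\CLP$. In particular, $\CLP$ machines can compute determinants.

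Several later algorithms follow the \emph{compress-or-random} method of Cook, Li, Mertz and Pyne~\cite{CLMP}. The catalytic tape is used as the random string of a randomized algorithm. If the string is unsuitable, it is compressed in place, and an ordinary algorithm is run in the space gained. The difficulty is to recognize and compress the unsuitable strings.

\subsection{Linear Matroid Intersection}

Linear matroid intersection generalizes bipartite matching. It was placed in $\mathsf P$ by Edmonds~\cite{Edm}, in $\mathsf{RNC}$ by Narayanan, Saran and Vazirani~\cite{NSV}, and in quasi-$\NC$ by Gurjar and Thierauf~\cite{GT}. Recently Chatterjee et al.~\cite{CGGRT} placed it in $\NC$, weighted and search versions included, by a method inspired by subspace designs. Kopparty and Saraf~\cite{KS} simplified their decision criterion for bipartite matching.

It is not known whether $\NC\subseteq\CL$. Membership in $\CLP$ was proved for bipartite matching by Agarwala and Mertz~\cite{AM}, and then for linear matroid intersection by Agarwala, Alekseev and Vinciguerra~\cite{AAV}.

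\subsection{Isolation Lemma}

Mulmuley, Vazirani and Vazirani~\cite{MVV} showed that small random weights are likely to \emph{isolate} a member of any set family, that is, to make the optimum unique. If they fail, some element has a threshold weight, which is determined by the other weights. This suggests a compression rule, but the threshold is a difference of two optimal values, so computing it is itself a weighted optimization problem. Earlier work deals with this in three ways.

\begin{enumerate}
\item The algorithms of~\cite{AM,AAV} establish isolation for one cardinality at a time, and compute thresholds for size $k+1$ from the isolated set of size $k$. For matroids this involves shortest paths and cycles in exchange graphs, deletion and contraction, and calls to the matching algorithm of~\cite{AM}.

\item Arvind, Chakraborty and Datta~\cite{ACD} give a catalytic reduction from search to weighted decision. To apply it one needs a separate algorithm for the weighted problem.

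\item Chakraborty et al.~\cite{CDKMS}, whose work is closest to ours, give $\CLP$ algorithms for general matching and for maximum rank matrix completion, an algebraic equivalent of linear matroid intersection. They rely on Geelen's local improvement theorems~\cite{Gee99,Gee00} to find field values that maximize the rank of a symbolic matrix. To construct a matching from these values they add a second phase, which erases a weight whenever two parts of a Pfaffian have the same lowest degree. As they point out, this phase need not isolate an optimal matching, because terms can cancel.
\end{enumerate}

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{AAV}.

\begin{theorem}\label{thm:main}
$\lmi\in\CLP$.
\end{theorem}

The new ingredient is Lemma~\ref{lem:isolation}. It shows that a degree comparison like that of~\cite{CDKMS}, applied to the cofactors as well as to the determinant, certifies true isolation. One phase and one compression rule therefore suffice. The exchange graph machinery of~\cite{AAV}, the rank maximization phase of~\cite{CDKMS} with the theorems behind it, and the weighted decision algorithm required by~\cite{ACD} all become unnecessary.

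We use two outside algorithms, both also used in~\cite{AAV}: the determinant in $\CLP$, and Edmonds' algorithm, which is run in the freed space. We do not need the equality $\CLP=\CL\cap\mathsf P$ of~\cite{CLMP}.

\subsection{Proof Overview}

We first reduce the problem to finding a heaviest nonzero principal minor of a matrix $C$. These minors are the coefficients of $P=\det M$, where $M=\Id+C\cdot\mathrm{diag}(x_1,\dots,x_N)$. As in~\cite{MVV,NSV} we substitute $x_i=z^{w_i}$, and as in~\cite{AM} we take the weights $w_i$ from the catalytic tape.

A multilinear polynomial $Q_0+x_iQ_1$ has a \emph{tie} at $i$ if its two parts get the same degree in $z$. Then $w_i=\deg Q_0-\deg Q_1$, so $w_i$ can be erased. We look for ties in $O(N^2)$ polynomials formed from $P$ and the cofactors of $M$.

If there are none, the operator $x_i\,\partial/\partial x_i$ cannot raise the degree of an entry of $H=M^{-1}$. For $i\ne j$ this operator sends $H_{jk}$ to $H_{ji}H_{ik}$, which gives a triangle inequality. We deduce that every cycle of off-diagonal entries of $H$ has negative degree, and the Leibniz formula then shows that one term of $P$ outweighs all the others. The idea of certifying a global optimum by varying one variable at a time, while watching submatrices as well as the matrix itself, goes back to Geelen~\cite{Gee99,Gee00}.

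\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model and states the results we cite. Section~\ref{sec:minors} gives the reduction to principal minors, Section~\ref{sec:isolation} the test for isolation, and Section~\ref{sec:final} the algorithm.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $w(J)=\sum_{j\in J}w_j$ and $x^J=\prod_{j\in J}x_j$. The unit vectors are $e_1,e_2,\dots$, and $E_J=\sum_{j\in J}e_je_j^{\top}$. For a matrix $A$, the submatrix formed by the columns in $J$ is $A_J$. For a square matrix $C$, the principal submatrix on $J$ is $C[J]$, with $\det C[\emptyset]=1$. The words ``polynomial'' and ``logarithmic'' in resource bounds refer to the input length.

\subsection{Catalytic Computation}

\begin{definition}[$\CLP$]
A $\CLP$ algorithm is a deterministic Turing machine with a read-only input, a write-only output, a work tape of logarithmic length and a catalytic tape of polynomial length. For every input and every initial content $\tau$ of the catalytic tape, it must halt in polynomial time with a correct output and with $\tau$ on the catalytic tape.
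\end{definition}

If a search problem has several correct outputs, the one produced may depend on $\tau$, as it does in~\cite{AM,AAV}.

A constant number of single-valued $\CLP$ functions can be composed in the usual logspace manner. Each gets its own region of the catalytic tape, and is run to completion whenever a bit of its output is needed. Its input may include other regions of that tape, which it only reads.

\subsection{Matroids}

Throughout, $\F$ is $\mathbb Q$ or any finite field. This matters only for the cost of arithmetic and for Theorems~\ref{thm:edmonds} and~\ref{thm:det}. Sections~\ref{sec:minors} and~\ref{sec:isolation} hold over every field.

\begin{definition}[$\lmi$]
The input is a pair $A,B\in\F^{m\times n}$, representing two matroids on $S=[n]$. (Zero rows can be added to make the heights equal.) A set $K\subseteq S$ is a \emph{common independent set} if $A_K$ and $B_K$ both have rank $|K|$. The task is to output a common independent set of maximum size.
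\end{definition}

\begin{theorem}[\cite{Edm}]\label{thm:edmonds}
$\lmi$ can be solved in deterministic polynomial time.
\end{theorem}

\subsection{Determinants}

\begin{theorem}[\cite{BCKLS}]\label{thm:det}
There is a $\CLP$ algorithm that computes the determinant of a square matrix over $\F[z]$, where polynomials are written as lists of coefficients.
\end{theorem}

This is the usual consequence of two facts: integer determinants are in logspace-uniform $\TC^1$, and $\TC^1\subseteq\CLP$~\cite{BCKLS}. Over $\mathbb Q$, one clears denominators and reads the coefficients off the value at $z=2^b$, for a polynomially large $b$. Over $\F_p[t]/(g)$, one lifts the entries to $\mathbb Z[t,z]$, replaces $z$ by a sufficiently high power of $t$, proceeds in the same way, and reduces modulo $p$ and $g$. These conversions, as well as sums and matrix products over $\F$, take logarithmic space~\cite{HAB}. Fractions are left unreduced.

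\section{Common Independent Sets and Principal Minors}\label{sec:minors}

We use a standard padding by unit vectors. For each pair $(p,q)\in[m]^2$, add a new element whose column is $e_p$ in the first matrix and $e_q$ in the second. Call the resulting matrices $A'$ and $B'$, and index their columns by $[N]\supseteq S$, where $N=n+m^2$. Put
\[
C=(A')^{\top}B',
\]
and call $J\subseteq[N]$ \emph{feasible} if $\det C[J]\neq0$. Given a positive integer $L$ and a vector $u\in[L]^N$, define weights
\begin{equation}\label{eq:weights}
w_i=\begin{cases}u_i+NL&\text{if } i\in S,\\ u_i&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:reduction}
If $I$ is a feasible set of maximum weight under~\eqref{eq:weights}, then $I\cap S$ is a common independent set of maximum size.
\end{lemma}

\begin{proof}
Since $C[I]=(A'_I)^{\top}B'_I$ is invertible, $A'_I$ and $B'_I$ have rank $|I|$. So $I\cap S$ is a common independent set.

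Suppose $K$ is a larger one. Extend the columns of $A_K$ to a basis of $\F^m$ by unit vectors $e_{p_1},\dots,e_{p_r}$, and those of $B_K$ by $e_{q_1},\dots,e_{q_r}$, where $r=m-|K|$. Let $J$ consist of $K$ and the new elements $(p_1,q_1),\dots,(p_r,q_r)$. Then $A'_J$ and $B'_J$ are invertible, so $J$ is feasible. But
$w(J)>NL|K|\ge NL|I\cap S|+NL\ge w(I)$, a contradiction.
\end{proof}

\section{Checking that the Weights Isolate a Principal Minor}\label{sec:isolation}

In this section $C\in\F^{N\times N}$ is any matrix and $w_1,\dots,w_N$ are any positive integers. For variables $x_1,\dots,x_N$, let
\[
M=\Id+C\cdot\mathrm{diag}(x_1,\dots,x_N),\qquad P=\det M,\qquad H=M^{-1}.
\]
Column $j$ of $M$ is $e_j+x_jCe_j$. By linearity of the determinant in each column,
\begin{equation}\label{eq:expansion}
P=\sum_{J\subseteq[N]}x^J\det C[J].
\end{equation}

The substitution $x_i\mapsto z^{w_i}$ sends $P$ to a polynomial with constant term $1$. It therefore defines a homomorphism to $\F(z)$ from the ring $\F[x_1,\dots,x_N,1/P]$, which contains the entries of $H$. For $f$ in this ring, $\deg f$ denotes the degree \emph{of its image}: the degree of the numerator minus that of the denominator, or $-\infty$ if the image is zero. Thus degrees are measured after any cancellation. We have
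\[
\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\le\max(\deg f,\deg g),
\]
with equality in the second relation if $\deg f\ne\deg g$. Formal derivatives $\partial_i=\partial/\partial x_i$ are always taken before the substitution.

\subsection{Ties}

\begin{definition}[Test Polynomials and Ties]
The \emph{test polynomials} are $P$ and the $2N^2$ polynomials
\[
P\cdot(H_{jk}-c),\qquad j,k\in[N],\quad c\in\{0,1\}.
\]
They are multilinear, since $PH_{jk}$ is a cofactor of $M$. Given a test polynomial $Q$ and $i\in[N]$, write $Q=Q_0+x_iQ_1$, where $Q_0$ and $Q_1$ do not involve $x_i$. The pair $(Q,i)$ is a \emph{tie} of $w$ if
\[
\deg Q_0=w_i+\deg Q_1\ne-\infty .
\]
\end{definition}

If $(Q,i)$ is not a tie, then $\deg Q=\max(\deg Q_0,\deg(x_iQ_1))$. Since $x_i\partial_iQ=x_iQ_1$, this gives
\begin{equation}\label{eq:notie}
\deg(x_i\partial_iQ)\le\deg Q.
\end{equation}

\begin{lemma}[Triangle Inequality]\label{lem:triangle}
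Suppose $w$ has no ties. For all $i,j,k\in[N]$ with $i\neq j$, and for both $c\in\{0,1\}$,
\[
\deg(H_{ji}H_{ik})\le\deg(H_{jk}-c).
\]
\end{lemma}

\begin{proof}
We have $x_i\partial_iM=(M-\Id)e_ie_i^{\top}$. Differentiating $MH=\Id$ gives
\[
x_i\partial_iH=-H(x_i\partial_iM)H=(H-\Id)e_ie_i^{\top}H.
\]
As $i\ne j$, the $(j,k)$ entry of the right side is $H_{ji}H_{ik}$. So, for the test polynomial $Q=P\cdot(H_{jk}-c)$,
\[
H_{ji}H_{ik}=x_i\partial_i\Big(\frac QP\Big)=\frac{x_i\partial_iQ}{P}-\frac QP\cdot\frac{x_i\partial_iP}{P}.
\]
By~\eqref{eq:notie} for $Q$ and for $P$, both terms on the right have degree at most $\deg(Q/P)$.
\end{proof}

\subsection{Weights Without Ties Are Isolating}

\begin{lemma}\label{lem:isolation}
If $w$ has no ties, then
\[
I=\{\,j\in[N] : \deg(P|_{x_j=0})<\deg P\,\}
\]
is the unique feasible set of maximum weight.
\end{lemma}

\begin{proof}
\emph{Diagonal entries.} Fix $j$ and write $P=P_0+x_jP_1$. Setting $x_j=0$ turns column $j$ of $M$ into $e_j$, so $P_0$ is the $(j,j)$ cofactor of $M$. Hence
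\[
H_{jj}=P_0/P,\qquad H_{jj}-1=-x_jP_1/P.
\]
Since $(P,j)$ is not a tie, one of these has degree $0$ and the other has negative degree. The one of negative degree is $H_{jj}$ if $j\in I$, and $H_{jj}-1$ if $j\notin I$.

\medskip\noindent
\emph{Cycles.} Let $j,i_1,\dots,i_r$ be distinct, with $r\ge1$. Apply Lemma~\ref{lem:triangle} $r$ times, always merging the two leftmost factors, and taking $c=0$ in all but the last step. We obtain
\begin{equation}\label{eq:cycle}
\deg(H_{ji_1}H_{i_1i_2}\cdots H_{i_rj})\le\deg(H_{ji_r}H_{i_rj})\le\min_{c\in\{0,1\}}\deg(H_{jj}-c)<0.
\end{equation}

\medskip\noindent
\emph{Minors.} Let $J\neq I$, and expand $\det(H-E_J)$ as a sum over permutations. Every diagonal entry of $H-E_J$ has degree at most $0$. So, by~\eqref{eq:cycle}, every permutation with a cycle of length at least two contributes a term of negative degree. The identity permutation does too, since the diagonal entry at any $j$ in the symmetric difference of $I$ and $J$ has negative degree. Thus $\deg\det(H-E_J)<0$.

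Column $j$ of $M(H-E_J)=\Id-ME_J$ is $e_j$ for $j\notin J$, and $-x_jCe_j$ for $j\in J$. Taking determinants,
\[
P\cdot\det(H-E_J)=(-1)^{|J|}\,x^J\det C[J].
\]
Hence every term of~\eqref{eq:expansion} with $J\ne I$ has degree less than $\deg P$. The remaining term, $x^I\det C[I]$, must then have degree exactly $\deg P$. This says that $I$ is feasible, and that $w(J)<\deg P=w(I)$ for every other feasible set $J$.
\end{proof}

\section{Final Algorithm}\label{sec:final}

Let $C$ be the matrix of Section~\ref{sec:minors}. There are at most $3N^3$ pairs $(Q,i)$, so each has a name of $\ell-1$ bits, where $\ell=\lceil\log_2(3N^3)\rceil+1$. Put $L=2^\ell$. A \emph{block} is a stretch of the catalytic tape made of $N$ cells of $\ell$ bits each. We read its cells as a vector $u\in[L]^N$, which defines weights $w_i=O(N^4)$ through~\eqref{eq:weights}.

\begin{lemma}\label{lem:block}
Given $A$, $B$ and a block, each of the following takes logarithmic work space and polynomial time, using a separate catalytic region that is restored afterwards.
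\begin{enumerate}
\item Find a tie of the block's weights, or report that there is none.
\item If there is no tie, output a common independent set of maximum size.
\item If there is a tie, run a procedure $\Comp$ that rewrites the block, and later a procedure $\Decomp$ that restores it. $\Decomp$ needs only $A$, $B$ and the rewritten block, and it succeeds even if the first bit of the block has been changed in between.
\end{enumerate}
The first two operations do not modify the block.
\end{lemma}

\begin{proof}
For any pair $(Q,i)$ we have $Q_0=Q|_{x_i=0}$ and $Q_1=Q|_{x_i=1}-Q|_{x_i=0}$. After substituting $z^{w_j}$ for the other variables $x_j$, each of these is a signed sum of at most four determinants over $\F[z]$, with entries of degree $O(N^4)$. By Theorem~\ref{thm:det} we can compute $\deg Q_0$ and $\deg Q_1$ \emph{without reading cell $i$}.

For the first item, try all pairs $(Q,i)$. For the second, output those $j\in S$ with $\deg(P|_{x_j=0})<\deg P$, again using Theorem~\ref{thm:det}. This output is correct by Lemmas~\ref{lem:isolation} and~\ref{lem:reduction}.

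For the third, $\Comp$ finds a tie $(Q,i)$, copies cell $1$ into cell $i$, and writes the name of $(Q,i)$ into the last $\ell-1$ bits of cell $1$. $\Decomp$ reads this name onto the work tape and copies cell $i$ into cell $1$. (If $i=1$, both copies do nothing.) Now every cell other than $i$ has its original content. $\Decomp$ computes $w_i=\deg Q_0-\deg Q_1$, obtains $u_i$ from~\eqref{eq:weights}, and writes it into cell $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a polynomial bound on the number of bits of memory used by the algorithm of Theorem~\ref{thm:edmonds}. Divide the catalytic tape into $T$ blocks and a region for subroutines. Using Lemma~\ref{lem:block}, proceed as follows.
\begin{enumerate}
\item Test each block for ties. If some block has none, use it to output a common independent set of maximum size, and halt.
\item Otherwise, apply $\Comp$ to every block.
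\item Set the first bit of every block to zero. Run the algorithm of Theorem~\ref{thm:edmonds} with these $T$ bits as its memory, and output its answer.
\item Apply $\Decomp$ to every block, and halt.
\end{enumerate}
The output is correct in both cases. If the machine halts in step 1, no block has been changed, and otherwise step 4 restores every block. The subroutines restore their own region. Apart from their work space, the work tape holds a constant number of counters and head positions. There are $O(T)$ subroutine calls, and the simulation in step 3 has polynomial overhead, so the running time is polynomial for every initial tape.
\end{proof}

\section{Conclusion and Open Problems}

The proof rests on one fact: isolation of a principal minor can be certified by $O(N^3)$ degree comparisons, each of which fails for at most one value of some weight once the others are fixed. The same proof finds a common independent set of maximum value when the elements have polynomially bounded nonnegative integer values $v_i$. One uses $w_i=u_i+NLv_i$ for $i\in S$ in~\eqref{eq:weights}, and the weighted algorithm of~\cite{Edm} in step 3.

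The argument does not settle the two further problems proposed in~\cite{AAV}.
\begin{enumerate}
\item For linear matroid parity, each variable multiplies a matrix of rank two. The derivative in Lemma~\ref{lem:triangle} is then a difference of two products, which may cancel. Is there a larger, still polynomial, family of test polynomials that certifies isolation for Pfaffians?
\item For exact linear matroid intersection, one needs to control a prescribed coefficient of the determinant, whereas Lemma~\ref{lem:isolation} controls only the leading one.
\end{enumerate}

\begin{thebibliography}{CDKMS26}

\bibitem[AAV26]{AAV}
A.~Agarwala, Y.~Alekseev and A.~Vinciguerra.
Linear matroid intersection is in catalytic logspace.
\emph{ITCS 2026}, LIPIcs 362, 3:1--3:23. arXiv:2509.06435.

\bibitem[ACD25]{ACD}
V.~Arvind, S.~Chakraborty and S.~Datta.
Derandomizing isolation in catalytic logspace.
arXiv:2512.09374, 2025.

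\bibitem[AM25]{AM}
A.~Agarwala and I.~Mertz.
Bipartite matching is in catalytic logspace.
\emph{FOCS 2025}, 360--372.

\bibitem[BCKLS14]{BCKLS}
H.~Buhrman, R.~Cleve, M.~Kouck\'y, B.~Loff and F.~Speelman.
Computing with a full memory: catalytic space.
\emph{STOC 2014}, 857--866.

\bibitem[CDKMS26]{CDKMS}
S.~Chakraborty, S.~Datta, A.~Kusre, P.~Mukhopadhyay and A.~Sinhababu.
Maximum matching and related problems in catalytic logspace.
arXiv:2604.24275, 2026.

\bibitem[CGGRT26]{CGGRT}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and T.~Thierauf.
Bipartite matching is in NC.
ECCC TR26-100, revision 2, 2026.

\bibitem[CLMP25]{CLMP}
J.~Cook, J.~Li, I.~Mertz and E.~Pyne.
The structure of catalytic space: capturing randomness and time via compression.
\emph{STOC 2025}.

\bibitem[Edm79]{Edm}
J.~Edmonds.
Matroid intersection.
\emph{Annals of Discrete Mathematics} 4:39--49, 1979.

\bibitem[Gee99]{Gee99}
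J.~F.~Geelen.
Maximum rank matrix completion.
\emph{Linear Algebra and its Applications} 288:211--217, 1999.

\bibitem[Gee00]{Gee00}
J.~F.~Geelen.
An algebraic matching algorithm.
\emph{Combinatorica} 20(1):61--70, 2000.

\bibitem[GT17]{GT}
R.~Gurjar and T.~Thierauf.
Linear matroid intersection is in quasi-NC.
\emph{STOC 2017}, 821--830.

\bibitem[HAB02]{HAB}
W.~Hesse, E.~Allender and D.~A.~M.~Barrington.
Uniform constant-depth threshold circuits for division and iterated multiplication.
\emph{Journal of Computer and System Sciences} 65(4):695--716, 2002.

\bibitem[KS26]{KS}
S.~Kopparty and S.~Saraf.
On the CGGRT criterion for detecting bipartite perfect matchings in NC.
arXiv:2607.15554, 2026.

\bibitem[MVV87]{MVV}
K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani.
Matching is as easy as matrix inversion.
\emph{Combinatorica} 7(1):105--113, 1987.

\bibitem[NSV94]{NSV}
H.~Narayanan, H.~Saran and V.~V.~Vazirani.
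Randomized parallel algorithms for matroid union and intersection, with applications to arborescences and edge-disjoint spanning trees.
\emph{SIAM Journal on Computing} 23(2):387--397, 1994.

\end{thebibliography}

\end{document}
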